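# Online Envy Minimization Beyond Additive Valuations: Tight Bounds and Stable Balancing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of $T$ indivisible items that arrive one at a time to $n$ agents, with the goal of minimizing envy. For additive valuations, an adaptive adversary can force envy close to $\sqrt T$, while against an oblivious adversary $O(\sqrt{\log T})$ is achievable. We determine the optimal envy for submodular and for general monotone valuations with marginal values at most one.

For all $T\ge n\ge2$, the optimal expected envy is $\Theta(\min\{T/n,\sqrt{(T/n)\log n}\})$ against an oblivious adversary and $\Theta(T/n)$ against an adaptive one. For fixed $n$, envy of order $\sqrt T$ is already forced by rank functions of partition matroids.

We also determine the exponent of $T$ between the additive and the general case. For fixed $n$ and valuations of curvature $\kappa$, the optimal envy against an oblivious adversary is $(1+\kappa\sqrt T)\,T^{o(1)}$. The algorithm sees only the values of single items and does not know $\kappa$. It rests on a new online vector balancing algorithm with discrepancy $T^{o(1)}$ in which each random seed affects only $T^{o(1)}$ decisions.

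## 1 Introduction

Items $1,\dots,T$ arrive in order, and each must be given on arrival, irrevocably, to one of $n$ agents. Agent $i$ has a monotone valuation $v_i$ under which no item adds more than one to the value of a bundle. If $A_j$ is the final bundle of agent $j$, the quantity to minimize is the *envy*
$$\max_{i,j}\big(v_i(A_j)-v_i(A_i)\big).$$

For additive valuations the problem is well understood. Fix $n$. Against an adaptive adversary, Benadè et al. [5] achieve envy $\tilde O(\sqrt T)$ and prove a lower bound of $\Omega(T^{1/2-\varepsilon})$ for every $\varepsilon>0$. An oblivious adversary, which fixes the input in advance, is much weaker. The self-balancing walk of Alweiss, Liu and Sawhney [2] gives envy $O(\log T)$ with high probability. Kulkarni, Reis and Rothvoss [13] improve this to $O(\sqrt{\log T})$ for two agents, and Halpern, Psomas, Verma and Xie [10] do so for any number of agents.

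Additivity is a strong assumption, since an agent who already holds several similar items usually gains less from another one. Offline, dropping the assumption costs nothing: envy at most one is achievable for all monotone valuations [14]. That algorithm exchanges whole bundles, however, which an online algorithm cannot do. The online results above do not extend either, because they represent an item by a fixed vector of values.

To our knowledge, the optimal online envy was not known for submodular or general monotone valuations. In particular, it was not known whether logarithmic envy remains possible against an oblivious adversary. We answer both questions.

### 1.1 Our results

Against an oblivious adversary, the optimal expected envy is
$$\Theta\Big(\min\Big\{\frac Tn,\ \sqrt{\frac Tn\log n}\Big\}\Big),$$
with absolute constants. The upper bound holds for all monotone valuations (Theorem 3), and the lower bound uses submodular ones (Theorem 4). For fixed $n$, the lower bound $\Omega(\sqrt T)$ also holds for rank functions of partition matroids (Theorem 5), and hence for gross substitutes.

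We then ask how the problem changes as valuations approach additivity. Suppose every marginal value of an item is within $\kappa$ of its value as a singleton. This holds, for example, for submodular valuations of curvature at most $\kappa$. Treating such valuations as additive gives an error bound of $\kappa T$. For fixed $n$, Theorem 2 achieves envy
$$(1+\kappa\sqrt T)\exp\big(O(\sqrt{\log T\log\log T})\big),$$
and Theorem 4 shows that $\Omega(\kappa\sqrt T)$ is necessary. Subpolynomial envy is therefore possible exactly when $\kappa\le T^{-1/2+o(1)}$. We do not know whether the subpolynomial factor can be removed.

Against an adaptive adversary the lower bound rises to $\Omega(\kappa T/n)$ (Theorem 6). Table 1 collects the results.

| Valuations | Oblivious | Adaptive |
|---|---|---|
| Submodular or monotone, $T\ge n\ge 2$ | $\Theta(\min\{T/n,\sqrt{(T/n)\log n}\})$ | $\Theta(T/n)$ |
| Curvature $\kappa$, fixed $n$ | $(1+\kappa\sqrt T)\,T^{o(1)}$ | $(\sqrt T+\kappa T)\,T^{o(1)}$ |

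*Table 1: Optimal expected envy. The $\sqrt T$ term in the last entry is from [5].*

### 1.2 Technical overview: stable online balancing

Write each valuation as an additive function plus a $\kappa$-Lipschitz remainder. Vector balancing handles the additive part. The remainder is harmless if it concentrates around the same mean on every bundle.

Balance and symmetry alone do not give concentration. Suppose two agents take turns, with a random agent going first. Their bundles have almost equal sizes and the same distribution. Yet the number of odd-numbered items in a bundle is either $0$ or $\lceil T/2\rceil$, because one random bit controls every decision.

We therefore limit the influence of each random choice. Time is divided into short blocks, and most items in a block are balanced by a walk that starts afresh there. The residuals of different blocks would accumulate, so each block reserves a few items and expresses its residual as a combination of them with small coefficients. Most reserved items are then balanced by a walk on a longer block, which also cancels the residuals it inherits. We repeat this construction. A random choice can affect only one walk per level, and each walk colors few items.

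### 1.3 Technical overview: lower bounds

The input has two phases. In the first, all items look alike, and the algorithm must spread them evenly because the later items may be worthless. Each agent has a hidden random subset of these items.

The items of the second phase are partial substitutes for the hidden ones, so they expose the hidden subsets. By then, some pair of agents is likely to hold bundles that each values less than the other agent does. To keep envy small, the algorithm must give many second-phase items to both of them, and this turns their disagreement into envy.

### 1.4 Related work

**Online vector balancing.** Besides [2, 10, 13], see Bansal, Jiang, Singla and Sinha [3] for stochastic inputs and Altschuler and Tikhomirov [1] for sparse vectors. These works bound linear functions of the coloring. Each level of our algorithm is a batched form of the walk in [2] and uses the same covariance invariant. We reserve items according to their online ridge leverage scores and count them by the determinant argument of Cohen, Musco and Pachocki [6]. Harshaw, Sävje, Spielman and Zhang [11] study a related offline trade-off between balance and robustness to unknown linear outcomes.

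**Non-additive fair division.** Dupré la Tour and Fujii [9] and Hollender, Manurangsi, Meka and Suksompong [12] develop offline discrepancy bounds for non-additive functions. Benadè, Halpern, Psomas and Verma [4] study offline envy-freeness for random non-additive valuations.

**Online fair division.** Cohen, Teh and Wooldridge [7] study multiplicative fairness guarantees against an oblivious adversary. Ending an instance early by appending worthless items, as we do in our lower bounds, is a device used in [5, 10].

## 2 Preliminaries

**Valuations.** A *valuation* is a function $v:2^{[T]}\to\mathbb R$ with $v(\emptyset)=0$ whose marginal values $v(t\mid S)=v(S\cup\{t\})-v(S)$ lie in $[0,1]$. It is *submodular* if $v(t\mid S)\ge v(t\mid S')$ whenever $S\subseteq S'$ and $t\notin S'$.

Let $\kappa\in[0,1]$. A submodular valuation has *curvature at most $\kappa$* if $v(t\mid S)\ge(1-\kappa)v(\{t\})$ for all $t\notin S$ [8]. A valuation is *$\kappa$-near-additive* if
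$$|v(t\mid S)-v(\{t\})|\le\kappa\qquad\text{for all }t\notin S.$$
Curvature at most $\kappa$ implies $\kappa$-near-additivity, and every valuation is $1$-near-additive.

**Online envy minimization.** The algorithm knows $n$ and $T$. When item $t$ arrives, it learns every $v_i$ on all subsets of $[t]$ and allocates the item. Let $A_j^t$ be the bundle of agent $j$ after this step, and put
$$\mathsf{Envy}^t=\max_{i,j}\big(v_i(A^t_j)-v_i(A^t_i)\big).$$
We write $A_j=A_j^T$. Adding the envy of $i$ toward $j$ and of $j$ toward $i$ gives
$$2\,\mathsf{Envy}^T\ \ge\ \big[v_i(A_j)-v_j(A_j)\big]+\big[v_j(A_i)-v_i(A_i)\big].\tag{1}$$

**Adversary models.** An *oblivious* adversary knows the algorithm and fixes the valuations before it runs. An *adaptive* adversary extends the valuations to the subsets of $[t]$ after seeing the first $t-1$ decisions.

### 2.1 Other technical preliminaries

A random vector $Z$ is *$\sigma$-subgaussian* if $\mathbb E\,e^{\langle u,Z\rangle}\le e^{\sigma^2\|u\|_2^2/2}$ for all $u$. We use the following standard facts.

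- A scalar $\sigma$-subgaussian variable exceeds $x>0$ with probability at most $e^{-x^2/(2\sigma^2)}$. The maximum of $N$ such variables has expectation at most $\sigma\sqrt{2\ln N}$.
- The sum of a $\sigma$-subgaussian and a $\sigma'$-subgaussian vector is $(\sigma+\sigma')$-subgaussian, even if they are dependent.
- Deleting coordinates, or concatenating independent $\sigma$-subgaussian vectors, preserves the parameter $\sigma$.

**Proposition 1** (McDiarmid [16]). *Let $f$ be a function of $m$ independent random variables, and suppose that changing one variable changes $f$ by at most $b$. Then $f-\mathbb Ef$ is $(b\sqrt m/2)$-subgaussian.*

**Proposition 2** ([15, Proposition 7.3.2]). *For even $N$ and integers $0\le\Delta\le N/8$,*
$$\Pr\big[\mathrm{Bin}(N,\tfrac12)\ge N/2+\Delta\big]\ge\tfrac1{15}e^{-16\Delta^2/N}.$$

## 3 Performance against an oblivious adversary

We first construct the balancing algorithm, then derive the upper bounds on envy, and finally prove the lower bounds. Two proofs are deferred to Appendix A.

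### 3.1 Stable online balancing

**Theorem 1.** *Fix $n\ge2$ and $d\ge1$, and let $T\ge16$. There is an online algorithm that assigns colors $\chi_t\in[n]$ to obliviously chosen vectors $a_1,\dots,a_T\in\mathbb R^d$ with $\|a_t\|_2\le1$, using independent seeds $\omega_1,\dots,\omega_T$. For some $\Gamma=\exp(O(\sqrt{\log T\log\log T}))$, it has the following properties.*

*(a) The distribution of the coloring is invariant under permutations of the colors.*

*(b) Changing one seed changes the colors of at most $\Gamma$ vectors.*

*(c) With probability at least $1-T^{-2}$, for all $t\in[T]$ and $i,j\in[n]$,*
$$\Big\|\sum_{s\le t:\ \chi_s=i}a_s-\sum_{s\le t:\ \chi_s=j}a_s\Big\|_\infty\le\Gamma.$$

**Parameters and blocks.** Set
$$h=\Big\lceil\sqrt{\ln T/\ln\ln T}\Big\rceil,\qquad R=\lceil T^{1/h}\rceil,\qquad c=\frac1{2h^2},$$
and for $1\le k\le h$,
$$P_0=16n^2\ln(nT),\qquad P_k=(16h^2d\ln T)\,P_{k-1},\qquad \theta_k=\frac{c}{P_{k-1}}.$$
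For $0\le k\le h$, a *$k$-block* is a nonempty set of the form $[T]\cap((b-1)R^k,bR^k]$ with $b$ an integer. For $k\ge1$, its *children* are the at most $R$ blocks of level $k-1$ inside it. The $0$-blocks are singletons, and $[T]$ is the only $h$-block.

**Reserving items.** We define sets $[T]=U_0\supseteq U_1\supseteq\dots\supseteq U_h$ online. Suppose that $t\in U_{k-1}$ lies in the $k$-block $I$. Let $M_t$ be the matrix with columns
$$T^{-1}e_1,\dots,T^{-1}e_d\qquad\text{and}\qquad a_s\quad(s\in U_k\cap I,\ s<t),$$
and let $Q_t=M_tM_t^\top$. If $a_t^\top Q_t^{-1}a_t>\theta_k$, put $t$ in $U_k$. Otherwise say that $t$ has *rank* $k$, and define $\lambda_t=M_t^\top Q_t^{-1}a_t$. In this case
$$M_t\lambda_t=a_t,\qquad\|\lambda_t\|_2^2=a_t^\top Q_t^{-1}a_t\le\theta_k.\tag{2}$$

Padding with zeros, we regard $\lambda_t$ as a vector with $d$ auxiliary coordinates and one coordinate for each $s\in U_k\cap I$. All of these objects depend only on the input, so they are deterministic.

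**Lemma 1.** *Every $k$-block $I$ satisfies $|U_k\cap I|\le P_k$.*

*Proof.* For $k=0$ this is trivial. For $k\ge1$, adding $t$ to $U_k$ replaces $Q_t$ by $Q_t+a_ta_t^\top$. This multiplies the determinant by
$$1+a_t^\top Q_t^{-1}a_t>1+\theta_k\ge e^{\theta_k/2}.$$
Within $I$, all eigenvalues start at $T^{-2}$ and never exceed $T^{-2}+T$. So the determinant grows by a factor of at most $(1+T^3)^d\le T^{4d}$. Hence $|U_k\cap I|\le 8d\ln T/\theta_k=P_k$. ∎

**Coloring items.** For each color $j$, a $k$-block $I$ produces an *output* $\alpha_j^I\in\mathbb R^{U_k\cap I}$ when it ends. A $0$-block outputs zero. A block of level $k\ge1$ also keeps a *state* $z_j$, initially zero, in the same space as its vectors $\lambda_t$. It handles each child $J$ as follows.

1. When an item $t\in J$ of rank $k$ arrives, compute
$$q_t(j)=\frac1n-\frac{\langle z_j,\lambda_t\rangle}{c}\qquad(j\in[n]).$$
If all entries are nonnegative, set $p_t=q_t$. Otherwise let $p_t$ be uniform, and say that a *fallback* occurs. Use $\omega_t$ to draw $\chi_t$ from $p_t$, and record
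$$y_{t,j}=-\frac{\langle z_j,\lambda_t\rangle}{c}+\xi_{t,j},\qquad\text{where }\ \xi_{t,j}=\mathbf 1[\chi_t=j]-p_t(j).$$

2. The state stays fixed during $J$. After $J$ has produced its output, update
$$z_j\leftarrow z_j+\sum_{t\in J\text{ of rank }k}\big(y_{t,j}+\alpha_j^J(t)\big)\lambda_t.$$

Let $z_j^I$ be the state after the last child. The output of $I$ is
$$\alpha_j^I(s)=\alpha_j^J(s)+z_j^I(s)\qquad(J\text{ a child of }I,\ s\in U_k\cap J).\tag{3}$$
Each item of $U_h$ receives a uniformly random color from its own seed.

By induction, all states and outputs sum to zero over the colors. Thus $\sum_jq_t(j)=1$, and $p_t$ is a probability distribution. If no fallback occurs at $t$, then
$$y_{t,j}=\mathbf 1[\chi_t=j]-1/n.\tag{4}$$

The next two lemmas concern a single color, whose index we omit. The first says that the output of a block represents its residual, up to a small error.

**Lemma 2.** *Let $\hat z^{I}\in\mathbb R^d$ consist of the auxiliary coordinates of $z^I$. For every $k$-block $I$,*
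$$\sum_{t\in I\setminus U_k}y_ta_t=\sum_{s\in I\cap U_k}\alpha^I(s)a_s+\frac1T\sum_{I'}\hat z^{I'},$$
*where $I'$ ranges over the blocks of levels $1,\dots,k$ contained in $I$.*

*Proof.* For $k=0$ both sides vanish. Let $k\ge1$, and write $J(t)$ for the child containing $t$. Apply the induction hypothesis to each child. Apart from the auxiliary terms of levels below $k$, the left side becomes
$$\sum_{s\in I\cap U_k}\alpha^{J(s)}(s)a_s+\sum_{t\in I\text{ of rank }k}\big(y_t+\alpha^{J(t)}(t)\big)a_t.$$
By (2) and the update rule, the second sum equals $T^{-1}\hat z^I+\sum_{s\in I\cap U_k}z^I(s)a_s$. The claim follows from (3). ∎

**Lemma 3.** *Every state is $(1/h)$-subgaussian at all times. The output of a $k$-block is $(k/h)$-subgaussian.*

*Proof.* We induct on $k$, and within a $k$-block $I$ on its children. The case $k=0$ is trivial. Let $z$ and $z'$ be the states before and after the update for a child $J$. All sums below are over the items of rank $k$ in $J$.

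Put $G=\sum_t\lambda_t\lambda_t^\top$. By Lemma 1 and (2), $\operatorname{tr}G\le P_{k-1}\theta_k=c$. Hence $0\preceq G\preceq c\,\mathrm{Id}$, and so
$$(\mathrm{Id}-G/c)^2\preceq\mathrm{Id}-G/c.$$
Whether or not fallbacks occur,
$$z'=(\mathrm{Id}-G/c)z+\sum_t\xi_t\lambda_t+\sum_t\alpha^J(t)\lambda_t.$$

Condition on the seeds of all items before $J$. This fixes $z$ and the distributions $p_t$. The $\xi_t$ are then independent, and each is $\frac12$-subgaussian by Proposition 1. The output $\alpha^J$ depends only on the seeds of items in $J$ of rank less than $k$. It is therefore independent of the conditioning and of the $\xi_t$, and it is $1$-subgaussian by induction.

Since $z$ is subgaussian with squared parameter $1/h^2=2c$, every $u$ satisfies
$$\begin{aligned}
2\ln\mathbb E\,e^{\langle u,z'\rangle}&\le 2c\,\|(\mathrm{Id}-G/c)u\|_2^2+\big(\tfrac14+1\big)u^\top Gu\\
&\le 2c\|u\|_2^2-2u^\top Gu+\tfrac54u^\top Gu\ \le\ 2c\|u\|_2^2.
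\end{aligned}$$
This proves the claim for $z'$.

The outputs of the children are independent. So the first terms in (3) form a $((k-1)/h)$-subgaussian vector. The second terms form a $(1/h)$-subgaussian vector, and the sum is $(k/h)$-subgaussian. ∎

*Proof of Theorem 1.* Take $\Gamma=\max\{4P_h,\ 1+hRP_{h-1}\}$. For fixed $n$ and $d$,
$$\ln\Gamma=O\big(h\ln\ln T+(\ln T)/h\big)=O\big(\sqrt{\ln T\ln\ln T}\big).$$

(a) Each $p_t$ is a function of the earlier colors. Permuting the names of those colors permutes the entries of $p_t$ in the same way. Hence a coloring and any relabeling of it have the same probability.

(b) The color of an item of rank $k$ depends only on seeds in its own $k$-block. The color of an item in $U_h$ depends only on its own seed. By Lemma 1, a $k$-block contains at most $RP_{k-1}$ items of rank $k$. One seed therefore affects at most $1+hRP_{h-1}$ items.

(c) For an item $t$ of rank $k$, Lemma 3 and (2) show that $\langle z_j,\lambda_t\rangle$ is $\sqrt{2c\theta_k}$-subgaussian. Thus
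$$\Pr[q_t(j)<0]\le\exp\Big(-\frac{c}{4n^2\theta_k}\Big)=\exp\Big(-\frac{P_{k-1}}{4n^2}\Big)\le(nT)^{-4}.$$
The probability of any fallback is at most $(nT)^{-3}$.

If there is no fallback, then (4) and Lemma 2 give, for each color $j$,
$$\sum_{t=1}^T\big(\mathbf 1[\chi_t=j]-\tfrac1n\big)a_t=\sum_{s\in U_h}\big(\mathbf 1[\chi_s=j]-\tfrac1n\big)a_s+Z_j,\tag{5}$$
where
$$Z_j=\sum_{s\in U_h}\alpha_j^{[T]}(s)a_s+\frac1T\sum_{I'}\hat z_j^{I'}.$$
The first term on the right of (5) has norm at most $P_h$.

There are at most $hT$ blocks $I'$. By Lemma 3, each coordinate of $Z_j$ is therefore subgaussian with parameter $\sqrt{P_h}+1\le2\sqrt{P_h}$. This holds without conditioning on the absence of fallbacks. Since $P_h\ge256\,d\ln(nT)$,
$$\Pr\big[\max_j\|Z_j\|_\infty>P_h\big]\le2nd\,e^{-P_h/8}\le(nT)^{-3}.$$

Subtracting (5) for two colors bounds the discrepancy at time $T$ by $4P_h$, except with probability $2(nT)^{-3}\le T^{-3}$. For an earlier time $t$, apply this bound to the input $a_1,\dots,a_t,0,\dots,0$, on which the first $t$ decisions are the same. A union bound over $t$ completes the proof. ∎

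### 3.2 Upper bounds on envy

**Theorem 2.** *Fix $n\ge2$ and let $T\ge16$. There is an online algorithm that uses only the values $v_i(\{t\})$ and has the following guarantee. For every $\kappa\in[0,1]$ and all obliviously chosen $\kappa$-near-additive valuations,*
$$\max_{t\le T}\mathsf{Envy}^t\le(1+\kappa\sqrt T)\exp\big(O(\sqrt{\log T\log\log T})\big),$$
*both in expectation and with probability at least $1-2T^{-2}$.*

*Proof.* Run the algorithm of Theorem 1 with $d=n$ on the vectors
$$a_t=n^{-1/2}\big(v_1(\{t\}),\dots,v_n(\{t\})\big),$$
and give item $t$ to agent $\chi_t$. Write
$$v_i(S)=\sum_{s\in S}v_i(\{s\})+r_i(S).$$
By property (c), with probability at least $1-T^{-2}$ the additive parts of any two bundles differ by at most $\sqrt n\,\Gamma$, for all agents and at all times.

Adding or removing an item changes $r_i$ by at most $\kappa$. By property (b), one seed changes $r_i(A_j^t)$ by at most $\kappa\Gamma$. Proposition 1 gives
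$$\Pr\Big[\big|r_i(A_j^t)-\mathbb E\,r_i(A_j^t)\big|>\kappa\Gamma\sqrt{2T\ln(nT)}\Big]\le2(nT)^{-4}.$$
By property (a), the expectation does not depend on $j$. A union bound over $i,j,t$ shows that, with probability at least $1-2T^{-2}$,
$$\max_t\mathsf{Envy}^t\le\sqrt n\,\Gamma+2\kappa\Gamma\sqrt{2T\ln(nT)}.$$
Envy never exceeds $T$, so the bound in expectation follows. ∎

For $\kappa=1$, an algorithm that ignores the valuations turns out to be optimal.

**Theorem 3.** *Let $m=\lceil T/n\rceil$. There is an online algorithm with $\mathbb E[\mathsf{Envy}^T]\le\min\{m,\ 2\sqrt{m\ln n}\}$ for all obliviously chosen valuations.*

*Proof.* Split the items into $m$ consecutive groups of at most $n$ items. In each group, allocate the items according to an independent uniformly random permutation of the agents. Every bundle has at most $m$ items, so the envy is at most $m$.

If all permutations but one are fixed, then $A_j$ is a fixed set $S$ together with at most one more item. Thus $v_i(A_j)\in[v_i(S),v_i(S)+1]$. By Proposition 1, $v_i(A_j)-\mu_i$ is $(\sqrt m/2)$-subgaussian, where the mean $\mu_i$ does not depend on $j$. Therefore
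$$\mathbb E[\mathsf{Envy}^T]\le\mathbb E\max_{i,j}\big(v_i(A_j)-\mu_i\big)+\mathbb E\max_i\big(\mu_i-v_i(A_i)\big)\le2\sqrt{m\ln n}.\qquad∎$$

### 3.3 Lower bounds on envy

**Theorem 4.** *There is an absolute constant $c_0>0$ with the following property. Let $T\ge n\ge2$ and $\kappa\in(0,1]$. For every randomized online algorithm, there are fixed submodular valuations of curvature at most $\kappa$ such that, with probability at least $1/101$,*
$$\mathsf{Envy}^T\ge c_0\,\kappa\min\Big\{\frac Tn,\ \sqrt{\frac Tn\ln n}\Big\}.$$

A single item of value one to everybody forces envy one. This proves the theorem for $T<48n$, so assume that $M=\lfloor T/(2n)\rfloor\ge24$.

**The valuations.** Let $X$ be the first $nM$ items and $Y$ the next $nM$. Any remaining items are worthless. Agent $i$ has a set $H_i\subseteq X$. For a bundle $S$, put
$$x=|S\cap X|,\qquad y=|S\cap Y|,\qquad s=|S\cap H_i|,$$
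and define
$$v_i(S)=f(x)+(1-\kappa)y+\frac{\kappa M}{4}\,e^{-(x+s)/M}\big(1-e^{-y/M}\big),\tag{6}$$
where $f(x)=(1-\kappa)x+\kappa M(1-e^{-x/M})$.

On subsets of $X$ we have $v_i(S)=f(|S|)$. The algorithm therefore learns nothing about the sets $H_i$ until all of $X$ is allocated.

**Lemma 4.** *The function (6) is a submodular valuation of curvature at most $\kappa$.*

For an allocation, write $x_j=|A_j\cap X|$, $y_j=|A_j\cap Y|$ and $s_{ij}=|A_j\cap H_i|$. The next lemma is deterministic.

**Lemma 5.** *Let $1\le\Delta\le M/8$ and $\tau=10^{-6}\kappa\Delta$. Suppose that $\mathsf{Envy}^{nM}\le\tau$. Then:*

*(i) $M/2\le x_j\le2M$ for every $j$.*

*(ii) If two agents $i\ne j$ satisfy $s_{jj}\ge s_{ij}+\Delta$ and $s_{ii}\ge s_{ji}$, then $\mathsf{Envy}^T>\tau$, however $Y$ is allocated.*

*Proof.* The hypothesis says that the numbers $f(x_j)$ differ by at most $\tau$. The $x_j$ have average $M$, the function $f$ is increasing, and $f'\ge e^{-2}$ on $[0,2M]$. If some $x_j$ lay outside $[M/2,2M]$, two of these numbers would differ by at least $e^{-2}M/2>\tau$. This proves (i).

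For (ii), suppose that $\mathsf{Envy}^T\le\tau$. Some bundle $A_\ell$ has $y_\ell\ge M$. Since $x_\ell+s_{j\ell}\le4M$,
$$v_j(A_\ell)\ge f(x_\ell)+(1-\kappa)M+\frac{\kappa M}{4}e^{-4}(1-e^{-1})\ge f(x_\ell)+\frac M{400}.$$
Marginal values are at most one, so
$$v_j(A_j)\le f(x_j)+y_j\le f(x_\ell)+\tau+y_j.$$
Agent $j$ envies $\ell$ by at most $\tau$. Hence $y_j\ge M/400-2\tau\ge M/800$, which gives $1-e^{-y_j/M}\ge10^{-3}$.

Using $s_{ij}+\Delta\le s_{jj}\le x_j\le2M$, we obtain
$$\begin{aligned}
v_i(A_j)-v_j(A_j)&=\frac{\kappa M}{4}e^{-x_j/M}\big(1-e^{-y_j/M}\big)\big(e^{-s_{ij}/M}-e^{-s_{jj}/M}\big)\\
&\ge\frac{\kappa M}{4}\cdot e^{-2}\cdot10^{-3}\cdot e^{-2}\frac{\Delta}{M}\ >\ 2\tau.
\end{aligned}$$
The same identity with $i$ and $j$ exchanged gives $v_j(A_i)-v_i(A_i)\ge0$. This contradicts (1). ∎

*Proof of Theorem 4.* Set
$$\Delta=\Big\lfloor\min\Big\{\frac M8,\ \frac{\sqrt{M\ln n}}4\Big\}\Big\rfloor\ge1,\qquad\tau=10^{-6}\kappa\Delta.$$
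Then $\tau$ has the required order. Let $q$ be the probability that $\mathsf{Envy}^{nM}>\tau$. It does not depend on the sets $H_i$.

If $q\ge1/101$, give every agent the valuation $f(|S\cap X|)$. It is submodular with curvature at most $\kappa$, and it agrees with (6) on subsets of $X$. All later items are worthless, so the envy at time $nM$ persists.

Otherwise, choose the $H_i$ as independent uniformly random subsets of $X$. Condition on an allocation of $X$ with envy at most $\tau$. This allocation is independent of the $H_i$, so the variables $s_{ij}\sim\mathrm{Bin}(x_j,\frac12)$ are independent over all pairs $(i,j)$.

For $i\ne j$, the variable $x_j+s_{jj}-s_{ij}$ has distribution $\mathrm{Bin}(2x_j,\frac12)$, and $2x_j\ge M$ by Lemma 5(i). Proposition 2 gives
$$\Pr[s_{jj}\ge s_{ij}+\Delta]\ge\tfrac1{15}e^{-16\Delta^2/M}\ge\frac1{15n}.$$
Independently, $s_{ii}\ge s_{ji}$ with probability at least $1/2$.

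Take $\lfloor n/2\rfloor\ge n/3$ disjoint pairs of agents. At least one of them satisfies the condition of Lemma 5(ii) with probability at least
$$1-\Big(1-\frac1{30n}\Big)^{n/3}\ge1-e^{-1/90}\ge\frac1{100}.$$
Thus $\Pr[\mathsf{Envy}^T>\tau]\ge(1-q)/100\ge1/101$. By averaging, some fixed choice of the sets $H_i$ achieves this probability. ∎

For fixed $n$, much simpler valuations already force envy of order $\sqrt T$.

**Theorem 5.** *Fix $n\ge2$. For every randomized online algorithm and all sufficiently large $T$, there are fixed valuations, each the rank function of a partition matroid, with $\mathbb E[\mathsf{Envy}^T]=\Omega(\sqrt T)$.*

## 4 Performance against an adaptive adversary

An adaptive adversary can choose the hidden sets after seeing the first phase.

**Theorem 6.** *Let $T\ge n\ge2$ and $\kappa\in(0,1]$. Using submodular valuations of curvature at most $\kappa$, an adaptive adversary can force $\mathsf{Envy}^T=\Omega(\kappa T/n)$ with probability one. The implied constant is absolute.*

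*Proof.* As before, we may assume $M=\lfloor T/(2n)\rfloor\ge24$. Let $\Delta=M/8$ and $\tau=10^{-6}\kappa\Delta$. The adversary presents $X$ with the common valuation $f(|S|)$. If the envy then exceeds $\tau$, it makes all remaining items worthless.

Otherwise it continues with (6), taking $H_j=A_j\cap X$. By Lemma 5(i), $s_{jj}=x_j\ge M/2$, while $s_{ij}=0$ for $i\ne j$. Lemma 5(ii) gives $\mathsf{Envy}^T>\tau$. ∎

Allocating in turns keeps the envy at most $\lceil T/n\rceil$, so Theorem 6 is tight for $\kappa=1$.

For general $\kappa$ and fixed $n$, run the algorithm of [5] on the singleton values. The additive parts contribute envy $\tilde O(\sqrt T)$, and the remainders contribute at most $\kappa T$. Together with Theorem 6 and the additive lower bound $\Omega(T^{1/2-\varepsilon})$ of [5], this gives the last entry of Table 1.

## References

[1] D. J. Altschuler and K. Tikhomirov. Online Beck–Fiala down to logarithmic sparsity. arXiv:2607.14238, 2026.

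[2] R. Alweiss, Y. P. Liu and M. Sawhney. Discrepancy minimization via a self-balancing walk. *STOC*, 2021.

[3] N. Bansal, H. Jiang, S. Singla and M. Sinha. Online vector balancing and geometric discrepancy. *STOC*, 2020.

[4] G. Benadè, D. Halpern, A. Psomas and P. Verma. On the existence of envy-free allocations beyond additive valuations. *EC*, 2024.

[5] G. Benadè, A. M. Kazachkov, A. D. Procaccia, A. Psomas and D. Zeng. Fair and efficient online allocations. *Operations Research* 72(4):1438–1452, 2024.

[6] M. B. Cohen, C. Musco and J. Pachocki. Online row sampling. *APPROX/RANDOM*, 2016.

[7] S. Cohen, N. Teh and M. Wooldridge. Online fair division under an oblivious adversary. arXiv:2609.28333, 2026.

[8] M. Conforti and G. Cornuéjols. Submodular set functions, matroids and the greedy algorithm. *Discrete Applied Mathematics* 7:251–274, 1984.

[9] M. Dupré la Tour and K. Fujii. Discrepancy and fair division for non-additive valuations. Preprint, 2025.

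[10] D. Halpern, A. Psomas, P. Verma and D. Xie. Online envy minimization and multicolor discrepancy: Equivalences and separations. Preprint, 2025.

[11] C. Harshaw, F. Sävje, D. A. Spielman and P. Zhang. Balancing covariates in randomized experiments with the Gram–Schmidt walk design. *Journal of the American Statistical Association*, 2024.

[12] A. Hollender, P. Manurangsi, R. Meka and W. Suksompong. Discrepancy beyond additive functions with applications to fair division. Preprint, 2025.

[13] J. Kulkarni, V. Reis and T. Rothvoss. Optimal online discrepancy minimization. *STOC*, 2024.

[14] R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. *EC*, 2004.

[15] J. Matoušek and J. Vondrák. *The Probabilistic Method*. Lecture notes, Charles University.

[16] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 148–188, 1989.

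## A Missing proofs from Section 3

### A.1 Proof of Lemma 4

Put $u=x-s$. Then $v_i(S)=(1-\kappa)(u+s+y)+\kappa F(u,s,y)$, where
$$F(u,s,y)=M\big(1-e^{-(u+s)/M}\big)+\frac M4e^{-(u+2s)/M}\big(1-e^{-y/M}\big).$$
Each item of $X\cup Y$ increases exactly one of $u,s,y$ by one.

On the nonnegative orthant, let $E=e^{-(u+s)/M}$ and $D=e^{-(u+2s)/M}(1-e^{-y/M})$, so that $0\le D\le E\le1$. The first derivatives are
$$F_u=E-\tfrac14D,\qquad F_s=E-\tfrac12D,\qquad F_y=\tfrac14e^{-(u+2s+y)/M},$$
and they all lie in $[0,1]$. The derivative $F_y$ decreases in each variable. The remaining second derivatives satisfy
$$MF_{uu}=\tfrac14D-E\le0,\qquad MF_{us}=\tfrac12D-E\le0,\qquad MF_{ss}=D-E\le0.$$

Every first derivative is therefore nonincreasing in every variable. A marginal value of $F$ is the integral of a first derivative over a unit segment, so $v_i$ is submodular. Items of $X\cup Y$ have all marginal values in $[1-\kappa,1]$, and the other items have marginal value zero. Hence $v_i$ is a valuation of curvature at most $\kappa$. ∎

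### A.2 Proof of Theorem 5

Let $M=\lfloor T/(n+n^2)\rfloor\ge64$, $r=nM$ and $\Delta=\lfloor\sqrt M/4\rfloor$. Let $X$ be the first $r$ items and $Y$ the next $nr$. Choose independent uniformly random sets $H,H'\subseteq X$, and put $H_1=H$ and $H_i=H'$ for $i\ge2$. Define
$$v_i(S)=|S\cap(X\setminus H_i)|+\min\{|S\cap(H_i\cup Y)|,\ r\}.$$
This is the rank function of a partition matroid, and it equals $|S|$ on subsets of $X$.

Suppose that the envy after the first phase is at least $\Delta/2$ with probability at least $1/2$. Then the common valuation $|S\cap X|$ proves the theorem.

Otherwise, condition on an allocation of $X$ with envy less than $\Delta/2$. In the notation of Section 3.3, every $x_j$ is at least $M/2$.

Call two agents *opposed* if exactly one of them is agent $1$. Let $\mathcal E_j$ be the event that $s_{jj}\ge s_{ij}+\Delta$ for the agents $i$ opposed to $j$. All such agents have the same hidden set, so Proposition 2 gives $\Pr[\mathcal E_j]\ge e^{-1}/15\ge1/41$. The bundles are disjoint, so these events are independent. They all hold with probability at least $41^{-n}$.

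Suppose that they all hold. For every allocation of $Y$,
$$v_i(A_j)=x_j+y_j-\max\{0,\ s_{ij}+y_j-r\}.$$
Some agent $j$ has $y_j\ge r$. For an agent $i$ opposed to $j$, the event $\mathcal E_j$ gives
$$v_i(A_j)-v_j(A_j)=s_{jj}-s_{ij}\ge\Delta,$$
and the event $\mathcal E_i$ gives $v_j(A_i)-v_i(A_i)\ge0$. By (1), $\mathsf{Envy}^T\ge\Delta/2$.

Averaging over $H$ and $H'$ yields fixed valuations with $\mathbb E[\mathsf{Envy}^T]\ge41^{-n}\Delta/4=\Omega(\sqrt T)$. ∎
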